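\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\full}{\mathrm{full}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Absence of nontrivial few-body conserved quantities in the spin-1 bilinear-biquadratic chain and its extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing proofs of nonintegrability for a ring of $N$ spins concern conserved quantities whose terms act on at most $N/2$ consecutive sites. We remove the requirement of spatial locality for the spin-1 bilinear-biquadratic chain with single-ion anisotropy, including the Heisenberg and Affleck-Kennedy-Lieb-Tasaki models. Let every term of a conserved quantity act either on fewer than $N/2$ sites, placed anywhere, or on at most $3N/4-1$ consecutive sites. Away from the Bethe ansatz points and the purely biquadratic line, we prove that this quantity is a polynomial in the Hamiltonian and the conserved components of the total spin. The same class of operators contains no energy ladder operator. On the purely biquadratic line the statement is false, so it does not follow from the absence of local conserved quantities. The proof reduces the problem to four conditions on at most three sites. We also verify these for the Heisenberg chain of every spin $S\geq1$ and for generic anisotropic extensions of the spin-1 model.
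\end{abstract}

\maketitle

\section{Introduction}

Conserved quantities determine which memory an isolated quantum system keeps of its initial state~\cite{DAlessio}. They also bound the persistent part of correlation functions from below~\cite{Mazur,Suzuki}. It is therefore important to know that a given model has no simple conserved quantities besides the obvious ones.

Shiraishi showed that such statements can be proved~\cite{Shiraishi}. Hokkyo, Yamaguchi, and Chiba~\cite{HYC} extended his method to the spin-1 bilinear-biquadratic (BLBQ) chain with single-ion anisotropy; see also Park and Lee~\cite{ParkLee}. This family contains the Affleck-Kennedy-Lieb-Tasaki (AKLT) model~\cite{AKLT}, a standard example of quantum many-body scars~\cite{Scars}. They found that, outside the Bethe ansatz cases, no conserved quantity has a range between $3$ and $N/2$. Later work has given a general three-site test~\cite{HokkyoTest}, a dichotomy for isotropic chains of any spin~\cite{Dichotomy}, further spin-1 examples~\cite{SW,Motzkin}, and nonintegrability of almost all members of analytic families~\cite{Typical}. In the opposite direction, the Reshetikhin condition is now known to imply integrability~\cite{HokkyoSingle,SSI}.

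These absence theorems all require each term of the conserved quantity to fit into half of the ring. They do not exclude even a two-body operator $\sum_{i,j}q_{ij}\vec S_i\cdot\vec S_j$ with arbitrary coefficients. Few-body conserved quantities of unbounded range do occur. At the Takhtajan--Babujian point~\cite{Takhtajan,Babujian}, expanding the transfer matrix at large spectral parameter produces $\sum_{i<j<l}\vec S_i\cdot(\vec S_j\times\vec S_l)$. Similar ordered sums underlie Hilbert space fragmentation~\cite{MM}. Once such operators are allowed, powers of the Hamiltonian and of the magnetization appear as well. Following Chiba~\cite{Chiba}, Sengoku and Watanabe~\cite{SW} point out that the problem beyond range $N/2$ is to classify conserved quantities modulo such polynomials.

In this paper, we solve this problem for the BLBQ chain with a nonzero bilinear coupling, for terms acting on fewer than $N/2$ arbitrary sites or on at most $3N/4-1$ consecutive sites. Outside the Bethe ansatz cases, only the polynomials are conserved. We assume neither translation invariance nor any decay of the coefficients. The new difficulty is that a term may consist of an extensive number of separate clusters, whose commutators with the Hamiltonian can cancel one another. We control these cancellations by turning the leading conservation law into a differential equation, to which $\mathfrak{sl}_2$ representation theory applies.

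Section~\ref{sec:setup} states the results for the BLBQ chain. Section~\ref{sec:strategy} introduces the notation and a general criterion. Section~\ref{sec:proof} proves the criterion and applies it, leaving two special parameter lines to the appendices. Section~\ref{sec:ext} treats other models, and Sec.~\ref{sec:conclusion} discusses consequences and limitations.

\section{Setup and Main Result}\label{sec:setup}

On a ring of $N\geq4$ sites with spin $1$, let
\begin{equation}
H=\sum_{i=1}^N\Bigl(J_1\vec S_i\cdot\vec S_{i+1}+J_2(\vec S_i\cdot\vec S_{i+1})^2+D(S_i^z)^2\Bigr),
\label{eq:BLBQ}
\end{equation}
with real couplings, and put $M_a=\sum_iS_i^a$. The integrable cases are~\cite{HYC}
\begin{equation}
J_1=J_2;\qquad J_1=-J_2\ \text{and}\ D=0;\qquad J_1=0\ \text{and}\ D=0.
\label{eq:except}
\end{equation}

Let $V$ be the space of traceless one-site operators. Every operator has a unique expansion $Q=\sum_\Lambda Q_\Lambda$ over sets $\Lambda$ of sites, where $Q_\Lambda\in V^{\otimes\Lambda}$ acts as the identity outside $\Lambda$. We call $\Lambda$ a \emph{support} of $Q$ if $Q_\Lambda\neq0$. The operator is \emph{$w$-body} if every support has at most $w$ sites. It is \emph{$k$-local} if every support is contained in $k$ consecutive sites. We call it \emph{admissible} if it is the sum of a $w$-body operator and a $k$-local operator with
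\begin{equation}
w<\frac N2,\qquad k\leq\frac{3N}4-1.
\label{eq:admissible}
\end{equation}

\begin{thm}[Main Result]\label{thm:main}
Let $J_1\neq0$, and suppose that none of the cases~\eqref{eq:except} holds. If $Q\neq0$ is admissible and $[H,Q]=\omega Q$, then $\omega=0$. Moreover, $Q$ is a polynomial in $H$ and $M_z$ if $D\neq0$, and a polynomial in $H,M_x,M_y,M_z$ if $D=0$.
\end{thm}

The AKLT chain ($J_2=J_1/3$) and the Heisenberg chain ($J_2=0$) are included. For $J_1\neq0$, Theorems~1 and~2 of Ref.~\cite{HYC} are the special case of $k$-local operators with $k\leq N/2$ (see the end of Sec.~\ref{sec:step3}).

The line $J_1=0$, $D\neq0$ is nonintegrable in the sense of Ref.~\cite{HYC}, but it has to be excluded here. The reason is the fragmentation charges of Ref.~\cite{MM}.

\begin{prop}\label{prop:frag}
Let $J_1=0$ and $J_2D\neq0$, and let $N\geq10$ be even. Then there is a four-body conserved quantity that is not a polynomial in the $(N/2)$-local conserved quantities.
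\end{prop}

The bounds~\eqref{eq:admissible} cannot be replaced by $w\leq N/2$ or by $k\leq3N/4$ for all $N$. Indeed, for $N=4$ the Heisenberg Hamiltonian $(\vec S_1+\vec S_3)\cdot(\vec S_2+\vec S_4)$ commutes with $\vec S_1\cdot\vec S_3$, which is not translation invariant. We do not claim that the bounds are optimal for large $N$.

\section{Proof strategy}\label{sec:strategy}

\subsection{Basis and notation}\label{sec:basis}

For explicit calculations we use the basis of $V$ from Ref.~\cite{HYC}:
\begin{gather*}
E_0=S^z,\qquad E_{+1}=|+\rangle\langle0|+|0\rangle\langle-|,\\
F_0=3(S^z)^2-2,\qquad F_{+1}=|+\rangle\langle0|-|0\rangle\langle-|,\qquad F_{+2}=|+\rangle\langle-|,
\end{gather*}
with $E_{-q}=E_q^\dagger$ and $F_{-q}=F_q^\dagger$. After dropping a constant,
\begin{equation}
H=\sum_i(h_{i,i+1}+v_i),\qquad h\in V\otimes V,\quad v\in V,
\label{eq:general}
\end{equation}
where
\begin{equation}
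h=\sum_{|q|\leq1}e_{|q|}E_q\otimes E_{-q}+\sum_{|q|\leq2}f_{|q|}F_q\otimes F_{-q},\qquad v=\frac D3F_0.
\label{eq:ef}
\end{equation}
The BLBQ values are $e_0=e_1=J_1-J_2/2$ and $(f_0,f_1,f_2)=(J_2/6,J_2/2,J_2)$.

Most of the proof works for any spin and any Hamiltonian~\eqref{eq:general} with the following properties. The operators $h$ and $v$ are Hermitian, and $h$ is symmetric under exchange of its sites. Both are time-reversal invariant, that is, $h^\TT=h$ and $v^\TT=v$. Here $\TT$ is the linear involution that reverses products and satisfies $(S^a)^\TT=-S^a$ on every site. We define a parity $\theta$ by
\[
\theta Q_\Lambda=(-1)^{|\Lambda|}Q_\Lambda^\TT .
\]
The words \emph{even} and \emph{odd}, applied to operators, always refer to $\theta$. Thus $h$ and the $E_q$ are even, while $v$ and the $F_q$ are odd.

Let $\cW=\bigoplus_{\ell\geq1}V^{\otimes\ell}$, graded by the \emph{length} $\ell$. For an operator $Y$ on $\ell$ sites, $Y_\full$ denotes its component in $V^{\otimes\ell}$. For $X\in V^{\otimes\ell}$ and $Y\in\cW$, define
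\begin{align*}
LX&=[h_{12},I\otimes X],& CX&=\Bigl[\sum_{i=1}^{\ell-1}h_{i,i+1}+\sum_{i=1}^\ell v_i,\,X\Bigr]_\full,\\
RX&=[h_{\ell,\ell+1},X\otimes I],& \kappa(X\otimes Y)&=[h_{\ell,\ell+1},X\otimes Y]_\full .
\end{align*}
The maps $L$ and $R$ take $V^{\otimes\ell}$ to $V^{\otimes(\ell+1)}$. They act only on the first and on the last site, respectively, so they commute on $\cW_{\geq2}=\bigoplus_{\ell\geq2}V^{\otimes\ell}$. Both commute with $\theta$, whereas $C$ and $\kappa:\cW\otimes\cW\to\cW$ reverse the parity. Since $Lh=-Rh$, the doubling operators of Refs.~\cite{Shiraishi,HYC} combine into
\[
\Delta_\ell=L^{\ell-2}h=(-R)^{\ell-2}h\qquad(\ell\geq2).
\]
Let $\cD$ be their span, and put
\[
\fg=\{A\in V:(L+R)A=0\},\qquad \cK=\fg\oplus\cD,\qquad \fk=\{A\in\fg:[v,A]=0\}\oplus\CC h .
\]
The elements of $\fk$ give the obvious conserved quantities $O(A)=\sum_iA_i$ and $O(h)=H$.

\subsection{Proof outline}

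We deduce Theorem~\ref{thm:main} from the following criterion, whose conditions involve at most three sites.

\begin{thm}\label{thm:criterion}
Suppose that a Hamiltonian of the class in Sec.~\ref{sec:basis} satisfies:
\begin{itemize}
\item[\textup{(H1)}] If $A,A'\in V$ and $LA+RA'=0$, then $A=A'$ and $A$ is even.
\item[\textup{(H2)}] If $X,Y\in V\otimes V$ and $LX+RY=0$, then $X=Y\in\CC h$.
\item[\textup{(H3)}] $C\Delta_3\notin(L+R)\cW$.
\item[\textup{(H4)}] $\kappa(Z)\notin(L+R)\cW+\CC\,C\Delta_3$ for every nonzero antisymmetric $Z\in\fk\otimes\fk$.
\end{itemize}
If $Q\neq0$ is admissible and $[H,Q]=\omega Q$, then $\omega=0$ and $Q$ is a polynomial in the operators $O(X)$, $X\in\fk$.
\end{thm}

Conditions (H1)--(H3) are close to those of Hokkyo's test for local conserved quantities~\cite{HokkyoTest}. Condition (H4) excludes ordered sums such as those in the Introduction.

A nonempty proper subset $\Lambda$ of the ring consists of maximal intervals, called \emph{clusters}, separated by \emph{gaps}. In place of the range, we use the \emph{degree}
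\[
\deg\Lambda=|\Lambda\cup(\Lambda+1)|=|\Lambda|+(\text{number of clusters}).
\]
It is monotone under inclusion and subadditive under unions. Let $Q_n$ be the part of $Q$ whose supports have degree $n$.

A bond with exactly one site in $\Lambda$ adds its other site to the support. This raises the degree by one, unless it closes a gap, in which case the degree is unchanged. A term of $H$ inside $\Lambda$ either preserves the support or removes one site. Removing an interior site of a cluster preserves the degree, and removing an end site lowers it. Hence
\[
[H,\,\cdot\,]=B+C+C'+(\text{terms lowering the degree}).
\]
Here $B$ applies $L$ or $R$ to a cluster without closing a gap, and raises the degree by one. The map $C$ is the sum of its actions on the individual clusters, and $C'$ merges or splits clusters. Since $[H,Q]^\TT=-[H,Q^\TT]$, the maps $B$ and $C'$ preserve the parity and $C$ reverses it. If $n$ is the largest degree in $Q$, then $[H,Q]=\omega Q$ implies
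\begin{align}
BQ_n&=0,\label{eq:top}\\
BQ_{n-1}+(C+C')Q_n&=\omega Q_n.\label{eq:next}
\end{align}

Step~1 uses Eq.~\eqref{eq:top} to show that every cluster of $Q_n$ carries an element of $\cK$. Step~2 uses the odd part of Eq.~\eqref{eq:next} to reduce $\cK$ to $\fk$ and to remove all dependence on the distances between clusters. These steps follow the order of Shiraishi's argument~\cite{Shiraishi}; time reversal was used to simplify the local problem in Ref.~\cite{Dichotomy}. Step~3 shows that the order of the clusters does not matter either. Then $Q_n$ is the leading part of a polynomial, which we subtract.

\section{Proof}\label{sec:proof}

We assume (H1)--(H4) in Secs.~\ref{sec:single}--\ref{sec:step3} and prove Theorem~\ref{thm:criterion}. Table~\ref{tbl:guide} shows where each case of the BLBQ chain is treated.

\begin{table}[h]
\caption{Admissible conserved quantities of the BLBQ chain outside the integrable cases~\eqref{eq:except}.}\label{tbl:guide}
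\begin{ruledtabular}
\begin{tabular}{lll}
Conditions & Generated by the local ones & Proof\\ \hline
$J_1\neq0$, $J_2\neq0$ & Yes & Sec.~\ref{sec:check}\\
$J_1\neq0$, $J_2=0$ & Yes & Appendix~\ref{app:heis}\\
$J_1=0$, even $N\geq10$ & No & Appendix~\ref{app:frag}
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Analysis of a single cluster}\label{sec:single}

By (H1), $L$ and $R$ are injective on $V$, hence on $\cW$, and $\cK$ is even. The first lemma refines the doubling-operator step of Refs.~\cite{Shiraishi,HokkyoTest}.

\begin{lem}\label{lem:module}
\textup{(a)} $\cW_{\geq2}=\cD\oplus\cF$, where $\cF$ is a free $\CC[L,R]$-module. The kernel of $L+R$ on $\cW$ is $\cK$, and $\zeta L+R$ is injective for $\zeta\neq1$.

\textup{(b)} Let $\cM=(\fg\oplus\CC h)\otimes\CC[x]$, where $x$ has length one. There is a length-preserving surjection $\pi:\cW\to\cM$ that is the identity on $\fg\oplus\CC h$ and satisfies
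\[
\pi L=x\pi,\qquad \pi R=-x\pi,\qquad \pi\theta=\pi .
\]
There is a graded subspace $\cN\subset\ker\pi$, invariant under $L$ and $R$, such that $\cN$ and $\ker\pi/\cN$ are free $\CC[L,R]$-modules with homogeneous generators.
\end{lem}

\begin{proof}
(a) Put $\cF'=\cW_{\geq2}/\cD$. Since $\Delta_{\ell+1}=-R\Delta_\ell$, the map $R$ is injective on $\cF'$. We claim that $L$ is injective on $\cF'/R\cF'$. Suppose that $LX+RY\in\cD$, with $X,Y$ of length $\ell$. Changing $Y$ by a multiple of $\Delta_\ell$, we may assume $LX+RY=0$. For $\ell=2$, (H2) gives $X\in\cD$. For $\ell\geq3$, apply a left inverse $\lambda$ of $L:V\to V\otimes V$ to the first two sites. This commutes with $R$ acting on $Y$, so $X=-R\lambda Y$. The claim follows.

Choose vectors of definite length and parity in $\cW_{\geq2}$ whose classes form a basis of $\cF'/(L\cF'+R\cF')$. They generate $\cF'$, by induction on the length. Given a nontrivial relation among them over $\CC[L,R]$, cancel the common powers of $R$, reduce modulo $R$, and cancel the common powers of $L$. This gives a nontrivial linear relation modulo $L\cF'+R\cF'$, which is impossible. So the vectors generate a free complement $\cF$ of $\cD$. The statements about $\zeta L+R$ follow from this decomposition on $\cW_{\geq2}$ and from (H1) on $V$.

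(b) Let $V'$ be a $\theta$-invariant complement of $\fg$ in $V$. The sum $\CC h+L\fg+LV'+RV'$ is direct. Indeed, let $LA+RA'=\alpha h$ with $A\in V$ and $A'\in V'$. The left side is a commutator with $h$, so $\alpha\tr h^2=0$. Then (H1) gives $A=A'\in\fg\cap V'=0$.

We may therefore include bases of $L\fg$, $LV'$, and $RV'$ among the generators of $\cF$. Then $\cW$ is the direct sum of $\cD$, a free module, and the spaces
\[
\CC A\oplus\CC[L,R]\,LA\quad(A\in\fg),\qquad
\CC A\oplus\CC[L,R]\,LA\oplus\CC[L,R]\,RA\quad(A\in V'),
\]
where $A$ runs over basis vectors of definite parity. In each of these spaces, $(LR-RL)A$ generates a free module. Let $\cN$ be the sum of these modules. For $A\in\fg$ the generator is $-(L+R)LA$, and the quotient is $\CC[x]A$ with $L=x=-R$. For $A\in V'$ the quotient is free on $A$. Define $\pi$ by passing to $\cW/\cN$ and discarding the free summands. The remaining summands are even.
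\end{proof}

The next lemma is a form of Hokkyo's reduction to three sites~\cite{HokkyoTest}. The factor $\ell-1$ below also appears in Ref.~\cite{HYC}. We include a short derivation.

\begin{lem}\label{lem:obstruction}
An element $X\in\cK$ satisfies $CX\in(L+R)\cW$ if and only if $X\in\fk$.
\end{lem}

\begin{proof}
Each length can be treated separately. For $A\in\fg$, $CA=[v,A]$ has length one, so it lies in $(L+R)\cW$ only if it vanishes. Next, $Ch=-(L+R)v$. For $\ell\geq3$ we show that
\begin{equation}
C\Delta_\ell\equiv\frac{\ell-1}2\,L^{\ell-3}C\Delta_3\pmod{(L+R)\cW_{\geq2}}.
\label{eq:reduce}
\end{equation}
This suffices by (H3), because $L$ is injective on $\cW_{\geq2}/(L+R)\cW_{\geq2}$ by Lemma~\ref{lem:module}(a).

Put $P=[h_{12},\Delta_3]_\full$ and $P'=[h_{23},\Delta_3]_\full$. The first and last bonds contribute $(-R)^{\ell-3}P$ and $L^{\ell-3}P'$ to $C\Delta_\ell$. Each of the other $\ell-3$ bonds contributes $L^a(-R)^b[h_{23},\Delta_4]_\full$ with $a+b=\ell-4$. Commuting $[h_{12},h_{34}]=0$ twice with $h_{23}$ gives
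\[
2[h_{23},\Delta_4]=[h_{12},[h_{23},[h_{23},h_{34}]]]-[h_{34},[h_{23},[h_{12},h_{23}]]],
\]
whose full part is $LP-RP'$. The bonds thus contribute $\frac{\ell-1}2L^{\ell-3}(P+P')$ modulo $(L+R)\cW_{\geq2}$.

The on-site terms at the two ends contribute $(-R)^{\ell-2}[v_1,h]+L^{\ell-2}[v_2,h]\equiv L^{\ell-2}Ch$. Each interior site contributes the same amount, since $[v_2,\Delta_3]=L[v_1,h]-R[v_2,h]$. The total is $(\ell-1)L^{\ell-2}Ch$, and Eq.~\eqref{eq:reduce} follows.
\end{proof}

\subsection{Generating polynomials}

Consider an eigenoperator of the translation, so that shifting a support by one site multiplies its component by some $\zeta$. Its \emph{sector} $(m,w)$ is the part whose supports have $m$ clusters and $w$ sites. Define the \emph{excess} $p$ and the \emph{slack} $\varphi$ of the sector by
\[
p=w-m,\qquad \varphi=N-w-m .
\]
The condition $w<N/2$ is exactly $\varphi>p$.

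Take a support in which a cluster starts at site $1$, and number the clusters from there. Let the gap after cluster $j$ have $s_j+1$ sites, so that $\sum_js_j=\varphi$. Summing the components over the cluster lengths at fixed $s$ gives a tensor $\psi(s)\in\cW^{\otimes m}$, with one factor for each cluster. The sector is determined by the homogeneous polynomial
\[
\Psi(t)=\sum_s\psi(s)\prod_{j=1}^m\frac{t_j^{s_j}}{s_j!}.
\]
Growth into gap $j$ lowers $s_j$ by one. Therefore $B$ acts on generating polynomials as
\begin{equation}
\sB=\sum_{j=1}^mG_j\partial_j,\qquad G_j=R_j+L_{j+1}\quad(j<m),\qquad G_m=R_m+\zeta L_1 .
\label{eq:B}
\end{equation}
Here $\partial_j=\partial/\partial t_j$, and a subscript on $L$, $R$, or $C$ specifies the factor on which it acts.

If $\zeta=1$, then $\Psi$ is \emph{cyclic}: it is invariant under a simultaneous cyclic shift of factors and variables. A distance-independent coefficient $\psi(s)=c$ corresponds to $\Psi=c\,\tau^\varphi/\varphi!$, where
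\[
\tau=t_1+\dots+t_m .
\]
We say that the first factor of a tensor lies in a subspace $U$ if the tensor belongs to $U\otimes(\text{the rest})$.

We need the following standard fact, which is also the basis of the $\mathfrak{sl}_2$ method in combinatorics~\cite{Proctor}.

\begin{lem}\label{lem:sl2}
Let $e=\sum_ig_i\,\partial/\partial\sigma_i$. If a nonzero vector-valued polynomial $F$ is homogeneous of degree $a$ in the variables $g$ and of degree $b>a$ in the variables $\sigma$, then $e^{b-a}F\neq0$.
\end{lem}

\begin{proof}
The operators $e$ and $\sum_i\sigma_i\,\partial/\partial g_i$ generate an action of $\mathfrak{sl}_2$ on the polynomials of total degree $a+b$, and $F$ has weight $a-b$. In a finite-dimensional representation, $e^r$ is injective on the vectors of weight $-r$.
\end{proof}

Let $\zeta=1$ for the rest of this subsection. A bar denotes the application of $\pi$ to all factors except the first. On $\cW\otimes\cM^{\otimes(m-1)}\otimes\CC[t]$, Eq.~\eqref{eq:B} becomes
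\[
\sB=\sB_1+\sB',\qquad \sB_1=L_1\partial_m+R_1\partial_1,\qquad \sB'=\sum_{j=2}^mx_j(\partial_{j-1}-\partial_j).
\]
The operators $\sB_1$ and $\sB'$ commute. Since $\sB'\tau=0$, we have
\begin{equation}
\sB(\tau^\mu Y)=\mu\tau^{\mu-1}(L_1+R_1)Y+\tau^\mu\,\sB Y,
\label{eq:order}
\end{equation}
and the same formula holds for $\sB_1$.

For fixed $p$, call $F$ \emph{tame} if $(\sB')^rF$ has total degree at most $p$ in $x_2,\dots,x_m$ for every $r\geq0$. Linear maps on the first factor preserve tameness.

\begin{lem}\label{lem:tame}
If $F$ has degree at most $p$ in $x$ and $\sB F$ is tame, then $F$ is tame. If, in addition, $F$ is homogeneous in $t$ of degree greater than $p$, then $\tau$ divides $F$.
\end{lem}

\begin{proof}
The first claim follows by induction from $(\sB')^{r+1}F=(\sB')^r\sB F-\sB_1(\sB')^rF$.

For the second, use the coordinates $\tau$ and $\sigma_j=t_1+\dots+t_{j-1}$, $2\leq j\leq m$. Then $\sB'=\sum_jx_j\,\partial/\partial\sigma_j$. Suppose that $F$ had a nonzero component of degree $a\leq p$ in $x$ and $b>p$ in $\sigma$. By Lemma~\ref{lem:sl2}, $(\sB')^{b-a}F$ would have a nonzero component of degree $b$ in $x$, contrary to tameness. So $F$ has degree at most $p$ in $\sigma$, and each of its monomials contains $\tau$.
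\end{proof}

\subsection{Step 1 (analysis of degree $n+1$)}

\begin{prop}\label{prop:step1}
Let $\Psi\neq0$ be the generating polynomial of a sector of an admissible eigenoperator of the translation, and suppose that $\sB\Psi=0$. Then $\zeta=1$ and $\Psi\in\cK^{\otimes m}\otimes\CC[t]$. Furthermore, $m=1$ or $w<N/2$.
\end{prop}

\begin{proof}
Admissibility gives $\varphi\geq1$. For $m=1$ the equation is $(\zeta L+R)\psi=0$, and Lemma~\ref{lem:module}(a) applies. Let $m\geq2$.

First, we exclude $w\geq N/2$. In that case $\varphi\leq N/2-2$. Each support of the sector lies in at most $3N/4-1$ consecutive sites, so $\max_is_i\geq N/4$ whenever $\psi(s)\neq0$. Choose such an $s$ with the smallest maximum, say $s_j=a$. For $i\neq j$ we have $s_i+1\leq\varphi-a+1<a$. Moving one unit from $s_j$ to $s_i$ thus lowers the maximum, and leads to a vanishing $\psi$. The coefficient of $\sB\Psi$ at the tuple obtained by lowering $s_j$ is therefore $G_j\psi(s)$ alone. But $G_j$ is injective: on the component whose $j$th factor is longest, the action of $R_j$ cannot be canceled by a map on another factor. This is a contradiction. Hence $\varphi>p$.

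Next, filter each factor by $\cW\supset\ker\pi\supset\cN\supset0$. This gives a finite $\sB$-invariant filtration of $\cW^{\otimes m}\otimes\CC[t]$. Its successive quotients are direct sums of tensor products in which each factor is a cyclic module, either $\CC[x]$ or $\CC[L,R]$. Such a product is a polynomial ring on which the $G_j$ act as linear forms. Its elements of excess $p$ are polynomials of degree at most $p$. With $a_0=\zeta a_m$,
\[
\sum_ja_jG_j=\sum_j(a_{j-1}L_j+a_jR_j).
\]
This vanishes only if $a_{j-1}=a_j$ at every factor $\CC[x]$, and $a_{j-1}=a_j=0$ at every factor $\CC[L,R]$. So the $G_j$ are linearly independent unless $\zeta=1$ and all factors are $\CC[x]$. When they are independent, we can take them as some of the coordinates, and Lemma~\ref{lem:sl2} shows that $\sB$ is injective, since $\varphi>p$. Injectivity passes from the successive quotients to the filtered space. We conclude that $\zeta=1$ and that, at this excess and slack,
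\begin{equation}
\sB F=0\ \text{ and }\ \pi^{\otimes m}F=0\quad\Longrightarrow\quad F=0.
\label{eq:unique}
\end{equation}

By Lemma~\ref{lem:tame}, $\tau$ divides $\bar\Psi$. Reduce the first factor of $\bar\Psi$ modulo $\cD$, and suppose that the largest length remaining in it is $\ell\geq2$. Write that component as $\tau^\mu Y$ with $\mu\geq1$ and $Y|_{\tau=0}\neq0$. The part of $\sB\bar\Psi=0$ with length $\ell+1$ in the first factor reads $\sB_1(\tau^\mu Y)=0$. By Eq.~\eqref{eq:order}, $(L_1+R_1)Y|_{\tau=0}=0$. This contradicts the freeness of $\cW_{\geq2}/\cD$. Thus the first factor of $\bar\Psi$ lies in $V\oplus\cD$.

It follows that the first factor of $\pi^{\otimes m}\Psi$ lies in $\pi(V\oplus\cD)=\pi(\cK)$. By cyclicity, all factors do. Let $\Psi'\in\cK^{\otimes m}\otimes\CC[t]$ be the element with the same image under $\pi^{\otimes m}$. All factors of $\sB\Psi'$ lie in $\cK\oplus L\fg$, on which $\pi$ is injective. As $\pi^{\otimes m}\sB\Psi'=\pi^{\otimes m}\sB\Psi=0$, we get $\sB\Psi'=0$. Now Eq.~\eqref{eq:unique} gives $\Psi=\Psi'$.
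\end{proof}

\subsection{Step 2 (analysis of degree $n$)}

We allow a source term $\gamma$, which will be needed in Step~3.

\begin{prop}\label{prop:step2}
Let $\zeta=1$. Let $\Psi\in\cK^{\otimes m}\otimes\CC[t]$ be a cyclic solution of $\sB\Psi=0$ of excess $p$ and slack $\varphi$, where $\varphi>p$ or $m=1$. Suppose that
\begin{equation}
\sB\bar\Phi+C_1\bar\Psi+\gamma\,\frac{\tau^\varphi}{\varphi!}=0,
\label{eq:source}
\end{equation}
where $\Phi$ is odd, of excess $p-1$ and slack $\varphi+1$, and $\gamma\in\cW\otimes\fk^{\otimes(m-1)}$. Then $\Psi=c\,\tau^\varphi/\varphi!$ for some $c\in\cK^{\otimes m}$, and the first factor of $C_1\bar c+\gamma$ lies in $(L+R)\cW$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tame}, $\bar\Psi$ is tame, and so is $C_1\bar\Psi$. The source term is tame because it is independent of $x$ and annihilated by $\sB'$. A second application of the lemma shows that $\tau$ divides $\bar\Phi$. For $m=1$ this is automatic. The first factor of $\bar\Phi$ is odd, because $\pi$ annihilates odd vectors. On odd vectors $L+R$ is injective.

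Let $\nu\leq\varphi$ be the largest integer such that $\tau^\nu$ divides $\Psi$, and put $\Psi_*=(\Psi/\tau^\nu)|_{\tau=0}$. If $\bar\Phi\neq0$, Eq.~\eqref{eq:order} shows that $\sB$ lowers its order of vanishing at $\tau=0$ by exactly one. Hence $\tau^{\nu+1}$ divides $\bar\Phi$. Divide Eq.~\eqref{eq:source} by $\tau^\nu$ and set $\tau=0$. If $\nu=\varphi$, we obtain the assertion.

Suppose that $\nu<\varphi$. Then $\Psi_*\neq0$, and the first factor of $C_1\bar\Psi_*$ lies in $(L+R)\cW$. Since $\pi$ is injective on $\cK$, Lemma~\ref{lem:obstruction} and cyclicity imply that all factors of $\Psi_*$ lie in $\fk$. Using $\cK=\fg\oplus\cD$, write $\Psi=\sum_T\Psi_T$, where $T$ is the set of factors that lie in $\cD$. Choose a $T$ that contributes to $\Psi_*$. That contribution has $h$ in every factor of $T$, so $|T|=p$. All terms of $\Psi_T$ have the same excess $p$, so they all have $h$ in those factors. Thus $\pi^{\otimes m}\Psi_T$ is independent of $x_1,\dots,x_m$.

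The equation $\pi^{\otimes m}\sB\Psi=0$ separates according to $T$. With $\partial_0=\partial_m$, it gives
\[
\sum_{j=1}^mx_j(\partial_{j-1}-\partial_j)\,\pi^{\otimes m}\Psi_T=0 .
\]
The coefficient of each $x_j$ must vanish, so $\Psi_T$ is a constant tensor times $\tau^\varphi$. Then it does not contribute to $\Psi_*$, a contradiction.
\end{proof}

Now let $Q$ be as in Theorem~\ref{thm:criterion}. We argue by induction on its largest degree $n$; the case $n=0$ is trivial. The components of $Q$ in the eigenspaces of the translation are admissible, have degree at most $n$, and satisfy the same equation. We may therefore assume that $Q$ is an eigenoperator.

Since $B$ preserves the number of clusters, Proposition~\ref{prop:step1} applies to each nonzero sector of $Q_n$. Hence $Q$ is translation invariant and $Q_n$ is even. The odd part of Eq.~\eqref{eq:next} contains neither $C'$ nor $\omega$. For $m$ clusters it reads
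\[
\sB\Phi+\sum_{j=1}^mC_j\Psi=0,
\]
where $\Psi$ comes from $Q_n$ and $\Phi$ from the odd part of $Q_{n-1}$. Since $C\cK$ is odd, the bar removes the terms with $j\geq2$. Proposition~\ref{prop:step2} with $\gamma=0$, Lemma~\ref{lem:obstruction}, and cyclicity give
\begin{equation}
\Psi=c_m\,\frac{\tau^\varphi}{\varphi!},\qquad c_m\in\fk^{\otimes m}\ \text{cyclic}.
\label{eq:constant}
\end{equation}

\subsection{Step 3 (analysis of degree $n-1$)}\label{sec:step3}

We first construct an operator with leading part~\eqref{eq:constant} whose commutator with $H$ is known exactly. A \emph{density} of $A\in\fk\cap V$ is an operator $A_i$. A density of $h$ is either $h_{i,i+1}$ or $v_i$. For $m\geq2$, let $O(X_1\otimes\dots\otimes X_m)$ be $1/m$ times the sum of all products of densities of $X_1,\dots,X_m$ that occupy disjoint sets of sites, in this cyclic order. Adjacent densities are allowed. We extend $O$ linearly to $\fk^{\otimes m}$.

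\begin{lem}\label{lem:ordered}
Let $m\geq2$, let $c\in\fk^{\otimes m}$ be cyclic of total length $w<N/2$, and put $n=w+m$. Then $O(c)$ is a translation-invariant $w$-body operator of degree at most $n$, and $O(c)_n$ has the generating polynomial $c\,\tau^\varphi/\varphi!$. The commutator $[H,O(c)]$ has degree at most $n-1$. Its odd part of degree $n-1$ lies in the sector $(m-1,w)$, with barred generating polynomial
\[
(\kappa_{12}c)\,\frac{\tau^{\varphi+1}}{(\varphi+1)!},
\]
where $\kappa_{12}$ applies $\kappa$ to the first two factors.
\end{lem}

\begin{proof}
The degree of a product of densities is $n$, minus the number of adjacent pairs, minus the number of factors $v_i$. This proves the statements about $O(c)$.

In $[H,O(c)]$, consider the terms of $H$ that overlap the $j$th density and no other. Fix the other densities, and let $\Lambda$ be the interval left between the neighbors of the $j$th one. The terms of $H$ in question lie inside $\Lambda$. Summing over the $j$th density gives a factor $[H_{\mathrm{open}},\sum_{i\in\Lambda}A_i]$ or $[H_{\mathrm{open}},H_{\mathrm{open}}]$, where $H_{\mathrm{open}}$ is the Hamiltonian of the open chain $\Lambda$. Both vanish.

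Only the bonds joining two adjacent densities remain, so the degree is at most $n-1$. Equality requires exactly one adjacent pair and no $v_i$. Such a product is even, so the odd part of its commutator with the joining bond is the support-preserving part. This replaces the pair by its image under $\kappa$. The image is odd, and so survives the bar only as the first cluster.
\end{proof}

\begin{prop}\label{prop:step3}
We have $\omega=0$, and every $c_m$ in Eq.~\eqref{eq:constant} is a symmetric tensor.
\end{prop}

\begin{proof}
The operator $Q'=Q-\sum_mO(c_m)$ is admissible, translation invariant, and of degree at most $n-1$. It satisfies
\begin{equation}
[H,Q']+\sum_{m\geq2}[H,O(c_m)]=\omega Q.
\label{eq:remainder}
\end{equation}
The part of degree $n$ is $BQ'_{n-1}=\omega Q_n$. Choose $m$ with $c_m\neq0$, apply $\pi^{\otimes m}$ to the generating polynomials, and set all $x_j=0$. The left side vanishes and the right side becomes $\omega c_m\tau^\varphi/\varphi!$. Hence $\omega=0$.

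It follows that $BQ'_{n-1}=0$, so Proposition~\ref{prop:step1} applies to $Q'_{n-1}$, which is therefore even. Fix $m\geq2$ with $c_m\neq0$, so that $w=n-m<N/2$. Take the odd part of Eq.~\eqref{eq:remainder} in the sector $(m-1,w)$ and apply the bar. By Lemma~\ref{lem:ordered}, this is Eq.~\eqref{eq:source} for $m-1$ clusters, with $\gamma=\kappa_{12}c_m$. Here $\Psi$ comes from $Q'_{n-1}$ and $\Phi$ from the odd part of $Q'_{n-2}$. Proposition~\ref{prop:step2} gives
\[
c_m\in U\otimes\fk^{\otimes(m-2)},\qquad U=\{Z\in\fk\otimes\fk:\kappa(Z)\in(L+R)\cW+C\cK\}.
\]

Reflection preserves $(L+R)\cW+C\cK$ and maps $\kappa(X\otimes Y)$ to $\kappa(Y\otimes X)$ for $X,Y\in\fk$. So $U$ contains the antisymmetric part of each of its elements. For antisymmetric $Z$, only the lengths two and three occur in $\kappa(Z)$. In these lengths $C\cK$ is spanned by $Ch=-(L+R)v$ and $C\Delta_3$. By (H4), all elements of $U$ are therefore symmetric. Thus $c_m$ is invariant under the exchange of its first two factors and under cyclic shifts. These generate all permutations.
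\end{proof}

To finish, expand $c_m$ in a basis $\{X_a\}$ of $\fk$ consisting of $h$ and one-site operators, and put
\[
P_m=\frac1{m!}\sum_{a_1,\dots,a_m}c_m^{a_1\dots a_m}\,O(X_{a_1})\cdots O(X_{a_m}).
\]
This operator is conserved. It is admissible, since it is $2$-local for $m=1$, and $w$-body with $w<N/2$ for $m\geq2$. By subadditivity its degree is at most $n$. Degree $n$ is reached only by products of disjoint, nonadjacent densities without any $v_i$. Since $c_m$ is symmetric, their generating polynomial is $c_m\tau^\varphi/\varphi!$. Hence $Q-\sum_mP_m$ is an admissible conserved quantity of smaller degree. This completes the induction and the proof of Theorem~\ref{thm:criterion}.

If $Q$ is $k$-local with $k\leq N/2$, only $m=1$ can occur. Indeed, for $m\geq2$, Eq.~\eqref{eq:constant} includes supports in which every gap has fewer than $N/2$ sites. The polynomial is then linear, in agreement with Ref.~\cite{HYC}.

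\subsection{Conditions (H1)--(H4) for $J_2\neq0$}\label{sec:check}

We now take the parameters of Theorem~\ref{thm:main} with $J_2\neq0$. Define $\sJ X=\tr_1[(X\otimes I)h]$ for $X\in V$. For the interaction~\eqref{eq:ef},
\begin{equation}
\sJ E_q=2e_{|q|}E_q,\qquad \sJ F_0=6f_0F_0,\qquad \sJ F_{\pm1}=2f_1F_{\pm1},\qquad \sJ F_{\pm2}=f_2F_{\pm2}.
\label{eq:J}
\end{equation}
For the BLBQ chain this means $\sJ X=J_1X+(J_2-J_1)X^\TT$. Let $V_E$ and $V_F$ be the spans of the $E_q$ and of the $F_q$. Both act irreducibly, so no nonzero element of $V$ commutes with either space.

\emph{Condition (H1).} Contracting the first site of $LA+RA'=0$ with $X\in V$ gives
\begin{equation}
\sJ[A',X]=[A,\sJ X].
\label{eq:H1}
\end{equation}
Equivalently, $J_1[A'-A,X]=(J_2-J_1)[A+A'^\TT,X^\TT]$. Taking $X\in V_F$ and then $X\in V_E$, we find $J_1(A'-A)=\pm(J_2-J_1)(A+A'^\TT)$ with both signs. Hence $A=A'=-A^\TT$. This proves (H1), with $\fg=V_E$. The operators $O(X)$ are thus the generators listed in Theorem~\ref{thm:main}.

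\emph{Condition (H2).} Contract the first and last sites of $LX+RY=0$ with $a,b\in V$. We obtain
\begin{equation}
[\sJ a,X(b)]+[\sJ b,Y(a)]=0,
\label{eq:H2}
\end{equation}
where $X(b)=\tr_2[X(I\otimes b)]$ and $Y(a)=\tr_1[(a\otimes I)Y]$. As $\sJ$ is invertible on $V_F$, we can define $\eta(u)=Y(\sJ^{-1}u)$ for $u\in V_F$.

For a real unit vector $\vec n$, let $u_{\vec n}=3(\vec n\cdot\vec S)^2-2$. If $W$ commutes with $u_{\vec n}$, Eq.~\eqref{eq:H2} gives $\tr(\eta(u_{\vec n})[W,u])=0$ for all $u\in V_F$. These commutators span the trace-orthogonal complement of $u_{\vec n}$ in $V$. By rotation it suffices to check this for $u_{\vec n}=F_0$, where
\[
[E_0,F_q]=qF_q,\qquad [F_0,F_{\pm1}]=\pm3E_{\pm1},\qquad [F_{+2},F_{-2}]=E_0 .
\]
So $\eta(u_{\vec n})=\lambda(\vec n)u_{\vec n}$. The only linear relation among the three $u_{\vec n}$ of an orthonormal frame is that their sum vanishes. Thus $\lambda$ agrees on orthogonal vectors. Any two vectors have a common orthogonal vector, so $\lambda$ is constant.

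Subtract $\lambda h$ from both $X$ and $Y$. Since the $u_{\vec n}$ span $V_F$, we then have $Y(a)=0$ for $a\in V_F$. By Eq.~\eqref{eq:H2}, every $X(b)$ commutes with $V_F$. Hence $X=0$, and $Y=0$ by the injectivity of $R$.

\emph{Condition (H3).} For $X,Y,Z\in V$, the functional
\[
\chi_{XYZ}(W)=\tr[(X\otimes Y\otimes Z)W]
\]
depends only on $W_\full$. It vanishes on $L(V\otimes V)+R(V\otimes V)$ whenever $Y$ commutes with $\sJ X$ and $\sJ Z$. Following Ref.~\cite{HYC}, we take $(X,Y,Z)=(E_0,E_0,F_0)$.

For two-site operators $F,G$ that are diagonal in the $S^z$ basis,
\begin{equation}
\tr\bigl(F[h,[h',G]]\bigr)=\sum_{\alpha,\beta}h_{\alpha\beta}h'_{\beta\alpha}(F_\alpha-F_\beta)(G_\alpha-G_\beta).
\label{eq:diag}
\end{equation}
The off-diagonal elements of $h$ are $a_+=e_1+f_1$ between $|\pm,0\rangle$ and $|0,\pm\rangle$, $a_-=e_1-f_1$ between $|\pm,\mp\rangle$ and $|0,0\rangle$, and $f_2$ between $|+,-\rangle$ and $|-,+\rangle$. The term $v$ is diagonal and does not contribute. Therefore
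\begin{align*}
\chi_{E_0E_0F_0}(C\Delta_3)
&=6f_0\tr\bigl((E_0\otimes E_0)[h,[h,I\otimes F_0]]\bigr)-2e_0\tr\bigl((E_0\otimes F_0)[h,[h,E_0\otimes I]]\bigr)\\
&=6f_0(-12a_-^2)-2e_0(4a_-^2+8f_2^2-8a_+^2)=-8\Gamma,
\end{align*}
where
\begin{equation}
\Gamma=9f_0(e_1-f_1)^2+e_0\bigl[(e_1-f_1)^2+2f_2^2-2(e_1+f_1)^2\bigr].
\label{eq:Gamma}
\end{equation}
Up to normalization, this is the polynomial found in Ref.~\cite{HYC}. For the BLBQ chain, $\Gamma=-J_1(J_1-J_2)(J_1+J_2)$. This proves (H3) unless $J_1=-J_2$.

In the remaining case $D\neq0$. The proof of Lemma~\ref{lem:obstruction} gives $C\Delta_3\equiv P+P'+2LCh$, without using (H3). Under rotations, $P+P'$ is a scalar and $LCh$ has rank two, while $(L+R)\cW$ is invariant. If (H3) failed, we would thus have $LCh=(L+R)Y$ for some $Y\in V\otimes V$. Applying (H2) to $L(Y-Ch)+RY=0$ gives $Ch=0$, that is, $v\in\fg$. This is false for $D\neq0$.

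\emph{Condition (H4).} The lengths two and three can be treated separately. Length two occurs only for $D=0$, with $Z$ antisymmetric in $V_E\otimes V_E$. These tensors form an irreducible representation of the rotation group. It therefore suffices to test
\[
Z=\mathrm i(S^x\otimes S^y-S^y\otimes S^x)=[\vec S_1\cdot\vec S_2,E_0\otimes I].
\]
The trace against $E_0\otimes F_0$ vanishes on $(L+R)V$. On $\kappa(Z)$, Eq.~\eqref{eq:diag} gives the value $4a_--8a_+=-4(J_1+J_2)$, which is nonzero because $D=0$.

In length three, $Z=A\otimes h-h\otimes A$. We may take $A=S^z$, using irreducibility if $D=0$. The rotation by $\pi$ about the $x$ axis reverses $\kappa(Z)$ and fixes $C\Delta_3$. So it suffices to show $\kappa(Z)\notin(L+R)\cW$. Put $Y=\frac12\{A\otimes I-I\otimes A,h\}$. Since $h_{12}$ commutes with $A_1+A_2$,
\begin{align*}
[h_{12},A_1h_{23}+Y_{23}]&=\tfrac12\{A_1+A_2-A_3,\Delta_3\},\\
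[h_{23},-h_{12}A_3+Y_{12}]&=-\tfrac12\{A_1-A_2-A_3,\Delta_3\}.
\end{align*}
Adding these and taking full parts yields
\begin{equation}
\kappa(Z)+(L+R)Y_\full=\{S^z_2,\Delta_3\}_\full .
\label{eq:H4}
\end{equation}
The functional $\chi_{F_{+2}F_0F_{-2}}$ vanishes on $(L+R)(V\otimes V)$. On the right side it equals $f_2^2\tr(F_0\{E_0,E_0\})=4f_2^2\neq0$. This proves (H4), and hence Theorem~\ref{thm:main} for $J_2\neq0$.

\section{Systems with anisotropic interactions or higher spin}\label{sec:ext}

The criterion also applies to the real anisotropic family of Ref.~\cite{HYC} and to higher spins.

\begin{thm}\label{thm:ext}
In each of the following cases, and for every real $D$, a nonzero admissible solution of $[H,Q]=\omega Q$ has $\omega=0$ and is a polynomial in $H$ and those $M_a$ that commute with $H$.
\begin{itemize}
\item[\textup{(i)}] The spin-1 model~\eqref{eq:ef} with nonzero real $e_0,e_1,f_0,f_1,f_2$, provided that $|e_0|,|e_1|,|f_1|$ are distinct and $\Gamma\neq0$.
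\item[\textup{(ii)}] The chain $H=\sum_i(\vec S_i\cdot\vec S_{i+1}+D(S_i^z)^2)$ with any spin $S\geq1$.
\end{itemize}
\end{thm}

\begin{proof}
Case (ii) is proved in Appendix~\ref{app:heis}. For (i), we first check (H1). The solutions of Eq.~\eqref{eq:H1} decompose by parity and by $S^z$ charge. We may thus assume $A=\lambda W$ and $A'=\lambda'W$ for a single basis element $W$. Since $\sJ$ is invertible, a nonzero solution has $\lambda\lambda'\neq0$.

If $X$ is a basis element and $[W,X]\neq0$, this commutator is proportional to a basis element $X'$. We write $X\to X'$. Equation~\eqref{eq:H1} says that the ratio of the eigenvalues~\eqref{eq:J} of $X'$ and $X$ is always $\lambda/\lambda'$. We obtain:
\[
\begin{array}{lll}
W=F_0: & E_{+1}\to F_{+1}\to E_{+1}, & \text{so } e_1^2=f_1^2;\\
W=F_{\pm2}: & E_{\mp1}\to F_{\pm1},\ \ F_{\mp1}\to E_{\pm1},\quad & \text{so } e_1^2=f_1^2;\\
W=E_{\pm1}: & E_{\mp1}\to E_0\to E_{\pm1}, & \text{so } e_0^2=e_1^2;\\
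W=F_{\pm1}:\quad & F_{\mp1}\to E_0\to F_{\pm1}, & \text{so } e_0^2=f_1^2.
\end{array}
\]
Only $W=E_0$ remains, with $\lambda=\lambda'$. Hence (H1) holds and $\fg=\CC S^z$.

The proof of (H2) in Sec.~\ref{sec:check} applies because $\sJ$ is invertible on $V_F$. Condition (H3) follows from $\Gamma\neq0$. In (H4) only length three occurs, and the argument following Eq.~\eqref{eq:H4} needs only $f_2\neq0$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have determined all conserved quantities of the nonintegrable BLBQ chain with $J_1\neq0$ whose terms act on fewer than half of the sites, regardless of their distances. We have also extended the classification by range from $N/2$ to $3N/4-1$. Only polynomials in the energy and the conserved spin components occur.

All these quantities are reflection invariant. In a reflection-invariant ensemble, they therefore contribute nothing to the Mazur--Suzuki bound for the spin or energy current. The statement $\omega=0$ shows that the equally spaced scar states of the AKLT chain are not produced by any admissible operator that raises the energy on the whole Hilbert space. It also extends Theorem~\ref{thm:main}, for conserved quantities, to $H+bM_z$ with $b\neq0$: a conserved operator of $M_z$ charge $q$ satisfies $[H,Q]=-bqQ$, so $q=0$.

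Three questions remain. We have not classified the few-body conserved quantities at $J_1=0$. The method stops at the bounds~\eqref{eq:admissible}, since beyond them Eq.~\eqref{eq:top} has further solutions, built from factors $t_iG_j-t_jG_i$. Finally, quasilocal charges~\cite{Quasilocal} contain terms acting on arbitrarily many sites, and our theorems do not exclude them.

\appendix

\section{For $J_2=0$ and general spin}\label{app:heis}

Let $h=\sum_aS^a\otimes S^a$ and $v=Dy$, where $y=(S^z)^2-S(S+1)/3$ and $S\geq1$. After rescaling, $S=1$ is the remaining case of Theorem~\ref{thm:main}. Decompose $V=\bigoplus_{j=1}^{2S}V_j$ into tensors of rank $j$, and put $\delta_a=[S^a,\,\cdot\,]$.

\emph{Condition (H1).} We have $LA=\sum_aS^a\otimes\delta_aA$. Thus $L$ maps $V_j$ injectively into $V_1\otimes V_j$, and $R$ maps it injectively into $V_j\otimes V_1$. So $LA+RA'=0$ forces $A,A'\in V_1$. There $R=-L$, so $A=A'$. Hence (H1) holds with $\fg=V_1$.

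\emph{Condition (H2).} The image of $L$ carries $V_1$ on its first site, and that of $R$ on its last. By injectivity, $LX+RY=0$ therefore forces $X=\sum_b\xi_b\otimes S^b$ and $Y=\sum_aS^a\otimes\eta_a$. The equation becomes $\delta_a\xi_b+\delta_b\eta_a=0$. Take the components in $V_j$, and contract with $\delta_a$ or $\delta_b$. This gives
\[
j(j+1)\xi=-K\eta,\qquad j(j+1)\eta=-K\xi,\qquad (K\xi)_b=\sum_a\delta_a\delta_b\xi_a .
\]
Let $\Omega_{ba}=-\mathrm i\sum_c\epsilon_{cba}\delta_c$ be the scalar product of the spin $j$ with the spin $1$ carried by the vector index. Then $K=j(j+1)-\Omega^2$. On total spin $j+1$, $j$, $j-1$, the eigenvalues of $K$ are $j$, $j(j+1)-1$, $-(j+1)$, respectively. A nonzero solution requires an eigenvalue $\pm j(j+1)$. This occurs only for $j=1$ and total spin zero. Hence $X\in\CC h$, and $Y=X$ by the injectivity of $R$.

\emph{Condition (H3).} Since $\tr(y[S^a,S^b])=0$,
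\begin{align}
\tr\bigl((S^z\otimes y)[h,[h,S^z\otimes I]]\bigr)
&=\frac12\sum_{a,b}\tr(S^z\delta_a\delta_bS^z)\,\tr(y\{S^a,S^b\})\nonumber\\
&=\tr[(S^z)^2]\,\tr\bigl[y\bigl((S^x)^2+(S^y)^2\bigr)\bigr]=-\tr[(S^z)^2]\,\tr(y^2)\neq0.
\label{eq:heis}
\end{align}
Here $\sJ y=0$ and $\sJ S^z=\tr[(S^z)^2]\,S^z$. So $\chi_{S^zS^zy}$ vanishes on $(L+R)(V\otimes V)$, while its value on $C\Delta_3$ is $-\tr[(S^z)^2]$ times the quantity~\eqref{eq:heis}.

\emph{Condition (H4).} We proceed as in Sec.~\ref{sec:check}, with $y$ in place of $F_0$. In length two the required nonzero trace is Eq.~\eqref{eq:heis}. In length three, the right side of Eq.~\eqref{eq:H4} is the full part of
\[
\sum_{a,b}S^a\otimes\{S^z,[S^a,S^b]\}\otimes S^b .
\]
It is odd and lies in $V_1\otimes V\otimes V_1$. It is nonzero because $\{S^z,S^x\}$ is nonzero and traceless for $S\geq1$. If it were equal to $(L+R)X$, inspection of the first and last sites would give $X\in V_1\otimes V_1$. Then $(L+R)X$ would be even, a contradiction. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:ext}.

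\section{For $J_1=0$}\label{app:frag}

We prove Proposition~\ref{prop:frag}. Use the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$, in which $(S^a)_{bc}=-\mathrm i\epsilon_{abc}$. Then $(\vec S_1\cdot\vec S_2)^2=1+U$ with $U=\sum_{a,b}|aa\rangle\langle bb|$, and $n^a=|a\rangle\langle a|=1-(S^a)^2$. Consider the following combination of the pair-flip charges of Ref.~\cite{MM}:
\[
Q=\sum_{1\leq i<j<k<l\leq N}(-1)^{i+j+k+l}\bigl(n^x_in^y_jn^x_kn^y_l+n^y_in^x_jn^y_kn^x_l\bigr).
\]
Fix $r<N$. The terms containing exactly one of the sites $r,r+1$ combine into multiples of $n_r^a-n_{r+1}^a$. Those containing both have a factor $n_r^xn_{r+1}^y$ or $n_r^yn_{r+1}^x$. All these factors are annihilated by $U_{r,r+1}$ from either side, so $[U_{r,r+1},Q]=0$. For even $N$, $Q$ is translation invariant, so it also commutes with $U_{N,1}$. It commutes with every $n_i^z$, and is therefore conserved.

By Theorem~2 of Ref.~\cite{HYC}, the $(N/2)$-local conserved quantities are spanned by $I$, $H$, $M_z$, and the staggered sums of $(S^z)^2$, $(S^x)^2-(S^y)^2$, and $\{S^x,S^y\}$. Consider the subspace with $|z\rangle$ on the odd-numbered sites and any state in the span of $|x\rangle,|y\rangle$ on the even-numbered sites. All the listed operators preserve it. On it, $H$ is a constant, and the others commute with permutations of the even-numbered sites. So does every polynomial in them.

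On the product basis of this subspace, however, $Q$ counts the subsequences $xyxy$ and $yxyx$ of the word on the even-numbered sites. This number is zero for $xxyy\cdots y$ and positive for its permutation $xyxy\cdots y$. Hence $Q$ is not such a polynomial.

\end{document}
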